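\documentclass[11pt,leqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath,hyperref}

\newcommand\R{\mathbb R}\newcommand\C{\mathbb C}
\newcommand\e{\varepsilon}
\newcommand\op{{\rm op}_\varepsilon}
\newcommand\Id{{\rm Id}}
\newcommand\A{\mathcal A}\newcommand\D{\mathcal D}
\newcommand\X{\mathcal X}\newcommand\cC{\mathcal C}\newcommand\cS{\mathcal S}
\renewcommand\Re{\operatorname{Re}}\renewcommand\Im{\operatorname{Im}}
\newcommand\be{\begin{equation}}\newcommand\ee{\end{equation}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Growth of pseudo-differential flows in semiclassical time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a time-dependent, matrix-valued, analytic symbol of order zero. We determine the generic growth of the flow of $\op(M)$ in time $T/\e$, for every $T>0$ and with no assumption on the eigenvalues of $M$. The exponent is a symplectic minimax $\Gamma$, which depends only on the largest real part of these eigenvalues in complex phase space. The norm of the flow is always at most $e^{(\Gamma+o(1))/\e}$. This bound is attained after a vanishingly small perturbation of $M$, and, for generic $M$, along a sequence $\e\to0$ without perturbation. As applications, we bound the spectrum of autonomous operators, and give a criterion for the robust stability of flows with periodic symbols. The criterion detects stable systems that no escape function on real phase space can detect.
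\end{abstract}

\maketitle

\section{Introduction}

Let $M(s,x,\xi)\in\C^{n\times n}$ be a symbol which is bounded, together with its derivatives in $(x,\xi)\in\R^{2d}$, and let
$$(\op(M)u)(x)=(2\pi)^{-d}\int_{\R^d}e^{ix\cdot\xi}M(x,\e\xi)\hat u(\xi)\,d\xi,\qquad 0<\e\le1.$$
We study the growth in $L^2$ of the solutions to $\partial_tu=\op(M(\e t))u$ over times $t\le T/\e$. In the slow variable $s=\e t$, the equation is
\be\label{eq}
\e\partial_su=\op(M(s))u,\qquad 0\le s\le T.
\ee
We denote by $U_\e(M)$ its solution operator from $0$ to $T$, and we set
\be\label{H}
H(s,X)=\max\{\Re\lambda:\ \lambda\text{ eigenvalue of }M(s,X)\},\qquad X=(x,\xi).
\ee

Texier \cite{T} proved that for $t=O(|\ln\e|)$ the flow is approximated by the quantization of the flow of the matrix $M$. For autonomous $M$, he deduced that it grows exactly at the rate $\gamma=\sup_{\R^{2d}}H$. This passage from operators to matrices is the basis of the instability results of \cite{LT,LNT}. As noted in \cite{T}, however, logarithmic times are far shorter than the semiclassical time $1/\e$. On the latter scale $\gamma$ is in general the wrong rate, since wave packets leave the unstable region and exponentially large contributions may cancel.

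\medskip

We prove that for analytic symbols the function $H$ still determines the growth in semiclassical time, once it is extended to complex phase space:
\be\label{informal}
\|U_\e(M)\|\simeq e^{\Gamma/\e},\qquad
\Gamma=\operatorname{minimax}\int_0^T H(s,x,\xi)\,ds-\Im\big((\xi-\xi(0))\cdot dx\big).
\ee
The minimax is taken over cycles of complex paths. The precise statement is Theorem \ref{th:main}: the upper bound in \eqref{informal} holds for every $M$, and the lower bound holds generically. The time $T$ is arbitrary. The eigenvalues may cross and carry Jordan blocks, so that $H$ is merely continuous and need not have a Hamiltonian flow. We draw three consequences in Section \ref{sec:app}:

\smallskip

$\bullet$\, For autonomous $M$, the ratio $\Gamma/T$ tends to $\gamma$ as $T\to0$, and to a number $\bar\gamma\le\gamma$ as $T\to\infty$. As $\e\to0$, the real part of the spectrum of $\op(M)$ is at most $\bar\gamma+o(1)$.

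\smallskip

$\bullet$\, If moreover $M$ is periodic in $X$, then $\bar\gamma$ is exactly the large-time growth rate under small time-dependent perturbations (Theorem \ref{th:stab}). Its sign decides robust stability.

\smallskip

$\bullet$\, For generic symbols that are smooth rather than analytic, the exponent is $\int_0^T\sup_{\R^{2d}}H\,ds$ (Corollary \ref{cor:smooth}).

\medskip

Three comments are in order.

\smallskip

$\bullet$\, {\it Earlier work.} For scalar symbols and short times, the flow is a Fourier integral operator with complex phase. Sj\"ostrand \cite{Sj2} bounds its norm by means of the smooth solution to a Hamilton--Jacobi equation with Hamiltonian $\Re M$; for analytic constructions see \cite{Sj1,DL}. For scalar symbols of degree two, under a positivity condition, Viola \cite{Vio} computes the norm exactly. For long times, exponential weights and complex deformations of phase space give upper bounds \cite{MS,DSZ,GZ}. We know of no earlier formula for the growth of general analytic flows past the breakdown of the smooth Hamilton--Jacobi solution, even for $n=1$. By Theorem \ref{th:main}, no bound that is stable under small perturbations of the symbol can be better than $\Gamma$.

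\smallskip

$\bullet$\, {\it Borrowed ideas.} The definition of $\Gamma$ is modelled on the variational solutions of Hamilton--Jacobi equations, due to Chaperon, Sikorav and Viterbo \cite{Ch,V1,Ro}. That of $\bar\gamma$ is modelled on Viterbo's symplectic homogenization \cite{V2}. We use no theorem from symplectic topology. The Morse-theoretic treatment of saddle points follows Pham \cite{P}; its extension to path integrals is a theme of \cite{W,KS}. Lemma \ref{lem:low} uses logarithmic convexity in the manner of Agmon and Nirenberg \cite{AN}. The main new step is in Section \ref{sec:low}, where we force a non-smooth minimax to contribute without constructing any WKB solution.

\smallskip

$\bullet$\, {\it What is not claimed.} The lower bound fails for some symbols (Section \ref{sec:rem}), so that a genericity assumption is needed. Our perturbations depend on time. We do not determine the growth under autonomous perturbations, and we do not claim that the spectrum of $\op(M)$ reaches the line $\Re z=\bar\gamma$.

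\section{The growth theorem}\label{sec:main}

For $r>0$, let $\Omega_r=\{X\in\C^{2d}:|\Im X|_\infty\le r\}$. Let $\A_r$ be the Banach space of bounded, uniformly continuous maps $\Omega_r\to\C^{n\times n}$ that are holomorphic in the interior, with the sup norm $\|\cdot\|_r$. We fix $R,T>0$ and let $\X=C^0([0,T],\A_R)$. For $M\in\X$, or more generally for $M$ piecewise continuous in time, we set
$$g_\e(M)=\e\ln\|U_\e(M)\|,$$
where $\|\cdot\|$ is the operator norm in $L^2$. For $M\in\X$, the function \eqref{H} is bounded and uniformly continuous on $[0,T]\times\Omega_R$. By unitary triangularization,
\be\label{gelfand}
e^{tH}\le|e^{tM}|\le|e^{tM}|_{\rm HS}\le C(1+t)^{n-1}e^{tH},\qquad t\ge0,
\ee
where $|\cdot|$ and $|\cdot|_{\rm HS}$ are the operator and Hilbert--Schmidt norms of matrices.

\smallskip

{\it Chains.} Let $N\ge1$, $\tau=T/N$, $s_j=j\tau$ and $I_j=[s_{j-1},s_j]$. Given a real point $(x,\xi)$, consider chains of points $X_j=(x_j,\xi_j)\in\C^{2d}$, $1\le j\le N$, such that $\xi_1=\xi$ and $x_N=x$. We use the coordinates
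$$Z=(x_1-x,\dots,x_{N-1}-x,\ \xi_2-\xi,\dots,\xi_N-\xi)\in\C^m,\qquad m=2d(N-1),$$
and we restrict $Z=z+iy$ to $\D=\{|y|_\infty<R\}$. The quadratic form
$$Q(Z)=\sum_{j=2}^N(x_j-x_{j-1})\cdot(\xi_j-\xi)$$
has real coefficients and is non-degenerate. Thus $\Im Q=y\cdot Az$, with $A$ real, symmetric and invertible.

\smallskip

{\it Contours.} For $0<\rho<R$, let $\cC_\rho=\{z+i\rho Az/\langle Az\rangle:z\in\R^m\}$, where $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. A {\it contour} is the sum of some triangulated $\cC_\rho$ and of a finite, smooth singular $m$-cycle in $\D$ with real coefficients. Its support is the union of the simplices that remain after cancellations. Finite cycles bound, since $\D$ is convex. Hence, for $f$ bounded and holomorphic in $\D$, the integral $\int_\cC e^{iQ/\e}f\,dZ$ converges and does not depend on the contour $\cC$.

Given a real, bounded, uniformly continuous function $G$ on $\D$, we define
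\be\label{c}
c(G)=\inf_{\cC}\ \sup_{\operatorname{supp}\cC}\ (G-\Im Q).
\ee
Equivalently, $c(G)$ is the infimum of the numbers $a$ such that the class of $\cC_\rho$ vanishes in the relative homology group ${\rm H}_m(\D,\{G-\Im Q<a\};\R)$. This class is well defined and independent of $\rho$, because $\Im Q\to+\infty$ at infinity in $\cC_\rho$. If $N=1$, there are no variables, and $c(G)=G$. Clearly $c$ is $1$-Lipschitz for the sup norm. Moreover,
\be\label{c:bounds}
\sup_{z}\ \inf_{y}\ (G-\Im Q)(z+iy)\le c(G)\le\sup_{\R^m}G.
\ee
The first inequality holds because a contour projects with degree one on $\R^m$, and so meets every fiber $\{\Re Z=z\}$. For the second, use $\cC_\rho$ and let $\rho\to0$.

We now define
\be\label{GammaN}
G_{x,\xi}(Z)=\sum_{j=1}^N\tau H(s_j,X_j),\qquad \Gamma_N(M)=\sup_{(x,\xi)\in\R^{2d}}c(G_{x,\xi}).
\ee
The function $G_{x,\xi}-\Im Q$ is the discrete form of the action in \eqref{informal}. By \eqref{c:bounds}, $|\Gamma_N|\le T\sup|H|$.

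\begin{theo}[Growth theorem]\label{th:main}
For every $M\in\X$, the limit $\Gamma(M)=\lim_{N\to\infty}\Gamma_N(M)$ exists. The function $\Gamma$ is continuous on $\X$ and has the following properties.

{\rm (i)} If the maps $W_\e:[0,T]\to\A_R$ are piecewise continuous and uniformly bounded, and $\int_0^T\|W_\e\|_R\,ds\to0$, then
$$\limsup_{\e\to0}g_\e(M+W_\e)\le\Gamma(M).$$

{\rm (ii)} There is a family $W_\e\to0$ in $\X$ such that $\lim_{\e\to0}g_\e(M+W_\e)=\Gamma(M)$.

{\rm (iii)} For all $M$ in a dense $G_\delta$ subset of $\X$,
$$\limsup_{\e\to0}\ \e\ln\|U_\e(M)\|=\Gamma(M).$$
\end{theo}

The proof occupies Sections \ref{sec:short} to \ref{sec:low}. The existence of the limit is obtained last, by comparing the upper and lower bounds.

\section{Short-time bounds}\label{sec:short}

We write $a\circ b$ for the symbol of $\op(a)\op(b)$. Composition commutes with real translations of the symbols, and hence with complex ones, by analytic continuation. In this section symbols may depend on $\e$. The standard facts that we use are listed in the Appendix.

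\begin{lem}\label{lem:one}
Let $a\in\A_{r+\delta}$ and $b\in\A_r$. Assume that $|b|\le e^\psi$ on $\Omega_r$, where $\psi$ is $L$-Lipschitz. If $\e\le\rho<r$, $L\rho\le C_0$ and $L\e\le\delta/2$, then $a\circ b\in\A_{r-\rho}$, and
$$|a\circ b-ab|\le C(d,\delta,C_0)\,\|a\|_{r+\delta}\,\frac\e\rho\,e^\psi\qquad\text{on }\Omega_{r-\rho}.$$
\end{lem}

\begin{proof}
We have $(a\circ b)(X)=[a(x,\xi+D_z)\,b(x+\e z,\xi)]_{z=0}$. Set $P(\eta)=\prod_{l\le d}(4\delta^2+\eta_l^2)$ and
$$k(X,z)=(2\pi)^{-d}\int_{\R^d}e^{-iz\cdot\eta}\,a(x,\xi+\eta)\,P(\eta)^{-1}d\eta.$$
Shifting each $\eta_l$ by $\pm i\delta$, we find $|k(X,z)|\le C\|a\|_{r+\delta}e^{-\delta|z|}$ for $X\in\Omega_r$. Moreover,
$$(a\circ b-ab)(X)=\int_{\R^d}k(X,z)\,P(D_z)\big[b(x+\e z,\xi)-b(x,\xi)\big]\,dz,$$
and this formula extends $a\circ b$ holomorphically to the interior of $\Omega_r$. For $X\in\Omega_{r-\rho}$, Cauchy's inequalities give
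$$\big|\partial_z^\alpha[b(x+\e z,\xi)]\big|\le C_\alpha(\e/\rho)^{|\alpha|}e^{\psi(X)+\delta|z|/2}.$$
Thus the factor of $k$ in the integral is at most $C(\e/\rho)\langle z\rangle e^{\psi(X)+\delta|z|/2}$, and the bound follows.
\end{proof}

Each composition costs only a width $\rho$, which may be comparable to $\e$. This allows us to compose a small multiple of $1/\e$ symbols.

\begin{lem}\label{lem:up}
Let $0<\delta<r$. For $1\le i\le\ell$, let $\|F_i\|_{r+\delta}\le C_0$, and assume that $|F_i|\le e^{\psi_i}$ on $\Omega_r$, where $\sup|\psi_i|+\operatorname{Lip}\psi_i\le C_0$. There are $\tau_0,C>0$, depending only on $d,\delta,C_0$, such that if $\e\ell\le\tau\le\tau_0$, then
$$|F_\ell\circ\dots\circ F_1|\le\exp(\psi_1+\dots+\psi_\ell+C\tau\ell)\qquad\text{on }\Omega_{r-\delta}.$$
\end{lem}

\begin{proof}
Let $\rho=\delta\e/\tau$. We prove the bound for $i$ factors on $\Omega_{r-i\rho}$, by induction on $i$. The exponent has Lipschitz constant $L\le C_0\tau/\e$, so that $L\rho\le C_0\delta$ and $L\e\le C_0\tau$. For small $\tau_0$, Lemma \ref{lem:one} applies. It shows that the next factor multiplies the bound by at most $e^{\psi_{i+1}}+C'\tau\le e^{\psi_{i+1}+C\tau}$. Finally, $\ell\rho\le\delta$.
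\end{proof}

For powers of a scalar symbol, this bound is nearly attained close to every point.

\begin{lem}\label{lem:low}
Let $F$ be scalar, with $\|F\|_{r+\delta}\le C_0$, and let $X_*\in\Omega_r$ be such that $|F(X_*)|\ge1/C_0$. There are $\tau_0,C>0$, depending only on $d,\delta,C_0$, with the following property. If $\tau/C_0\le\e\ell\le\tau\le\tau_0$, and $\e$ is small depending on $\tau,d,\delta,C_0$, then for some $X'\in X_*+\R^{2d}$,
$$|X'-X_*|\le C\tau^{1/2},\qquad|F^{\circ\ell}(X')|\ge|F(X_*)|^\ell e^{-C\tau\ell}.$$
\end{lem}

\begin{proof}
After a translation, $X_*=0$ and $\|F\|_\delta\le C_0$. Let $B=\op(F)$, let $\varphi_0$ be the normalized Gaussian at the origin, and set $u_i=B^i\varphi_0$ and $r_i=\|u_{i+1}\|/\|u_i\|$. By \eqref{cv},
$$\|u_{i+1}\|^4\le\|B^*u_{i+1}\|^2\|u_i\|^2\le\big(\|u_{i+2}\|^2+C\e\|u_{i+1}\|^2\big)\|u_i\|^2.$$
That is, $r_{i+1}^2\ge r_i^2-C\e$. By \eqref{coh}, $r_0=|F(0)|+O(\e^{1/2})$. Therefore
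\be\label{Bl}
\|B^\ell\varphi_0\|\ge|F(0)|^\ell e^{-C\tau\ell}\ge e^{-C\tau/\e}.
\ee
On the other hand, with $f=F^{\circ\ell}$,
$$B^\ell\varphi_0(x)=c_d\,\e^{-3d/4}\int_{\R^d}e^{(ix\cdot\xi-\xi\cdot\xi/2)/\e}f(x,\xi)\,d\xi,$$
and $|f|\le e^{C\tau/\e}$ on $\Omega_{\delta/3}$ by Lemma \ref{lem:up}. Let $0<\kappa\le\delta/3$. For $|x|\ge\kappa$, shift $\xi$ by $i\kappa x/|x|$. For $|x|\le\kappa$, split the integral at $|\xi|=\kappa$. This gives
$$\|B^\ell\varphi_0\|\le C\e^{-d}\Big(\max_{|x|,|\xi|\le\kappa}|f|+e^{(C\tau-\kappa^2/4)/\e}\Big).$$
If $\kappa$ is a large multiple of $\tau^{1/2}$, the last term is negligible compared with \eqref{Bl}. For small $\e$, the factor $C\e^{-d}$ is at most $e^{\tau\ell}$.
\end{proof}

The next lemma is an exact version, in a complex strip, of the bounded-time case of the approximation lemma of \cite{T}. It also compares the norm of the flow with its symbol.

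\begin{lem}\label{lem:flow}
Let $M:[0,T]\to\A_R$ be piecewise continuous, with $\|M(s)\|_R\le K$, and let $r<R$. The solution operator of \eqref{eq} over an interval $J\subset[0,T]$ is $\op(\sigma_J)$, for some $\sigma_J\in\A_r$.

{\rm (a)} If $|J|=\e t$ with $t\le t_1$, and if $\|M_0\|_R\le K$, then for small $\e$,
$$\|\sigma_J-e^{tM_0}\|_r\le C(K,t_1,r)\Big(\e+\e^{-1}\int_J\|M(s)-M_0\|_R\,ds\Big).$$

{\rm (b)} Let $U=U_\e(M)$ and $\sigma=\sigma_{[0,T]}$. The three quantities
$$\|U\|,\qquad\sup_{\R^{2d}}|\sigma|,\qquad\sup_{X,X'\in\R^{2d}}|(U\varphi_X,\varphi_{X'})|$$
agree up to factors $C\e^{-C}$, where $C=C(K,T)$ and the $\varphi_X$ are the coherent states of the Appendix.
\end{lem}

\begin{proof}
Let $U^Y$ be the solution operator over $J$ for the symbol $M(s,\cdot+Y)$. By \eqref{cv}, it is holomorphic in $Y$ in the interior of $\Omega_R$, with norm at most $e^{C|J|/\e}$ on each smaller strip. Real shifts of $Y$ conjugate $U^Y$ by unitary phase-space translations. By \eqref{beals} and Cauchy's inequalities, $U^Y$ has a symbol. Its value at the origin defines $\sigma_J(Y)$, and $\|\sigma_J\|_r\le C_re^{C_r|J|/\e}$ for all $r<R$.

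In case (a), Lemma \ref{lem:one} with $\psi$ constant and $\rho$ fixed shows that the symbol solves $\partial_t\sigma=M\circ\sigma=M\sigma+O(\e)$ in $\A_r$. Duhamel's formula gives the bound.

For (b), note that $\|U^Y\|$ depends only on $\Im Y$. By the three lines theorem, $\ln\|U^Y\|$ is a convex function of $\Im Y$. It is at most $C/\e$ on $\Omega_{R/2}$. It is at least $-C/\e$ at $0$, since $\|U^{-1}\|\le e^{C/\e}$. Hence $\|U^Y\|\le C\|U\|$ on $\Omega_{\e R/2}$, and \eqref{beals} yields
$$\|\sigma\|_{C^k}\le C_k\e^{-C_k}\|U\|,\qquad k\ge0.$$
Conversely, by \eqref{cv} and interpolation,
$$\|U\|\le C\|\sigma\|_{C^0}^{1/2}\|\sigma\|_{C^{2k}}^{1/2}\le C\e^{-C}\|\sigma\|_{C^0}^{1/2}\|U\|^{1/2}.$$
Finally, let $\beta\le\|U\|$ be the third quantity. By \eqref{coh}, we have $|(U\varphi_X,\varphi_{X'})|\le C\e^{-C}\beta^{1/2}\|U\|^{1/2}\langle X-X'\rangle^{-2d-1}$. Schur's test gives $\|U\|\le C\e^{-C}\beta^{1/2}\|U\|^{1/2}$.
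\end{proof}

\section{The upper bound}\label{sec:up}

\begin{prop}\label{prop:up}
Let $M\in\X$ and $K,\eta>0$. There are $C,\tau_0>0$ such that, if $T/N\le\tau_0$ and $\e$ is small depending on $N$, then
$$g_\e(M+W)\le\Gamma_N(M)+\eta T+C\int_0^T\|W(s)\|_R\,ds$$
for all piecewise continuous $W$ with $\|W(s)\|_R\le K$. If $M$ is autonomous, $C$ and $\tau_0$ do not depend on $T$.
\end{prop}

\begin{proof}
It is enough to prove the bound with a fixed multiple of $\eta$ in place of $\eta$.

\smallskip

{\it First step: choice of contours.} For small $\theta>0$, consider the map
$$\Psi(z+iy)=z+i\big((1-2\theta)y+\theta R\,Az/\langle Az\rangle\big).$$
It sends contours to contours, takes its values in $\{|y|_\infty\le(1-\theta)R\}$, and moves each coordinate by at most $3\theta R$. Given $(x,\xi)$, take a contour on which $G_{x,\xi}-\Im Q\le\Gamma_N+\eta T$. Since $\Im Q$ is linear in $y$, and $H$ is bounded and uniformly continuous, we can fix $\theta$, independently of $N$ and $(x,\xi)$, so that on the image of this contour
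$$G_{x,\xi}-\Im Q\le\Gamma_N+2\eta T-\theta R\,|Az|^2/\langle Az\rangle.$$
For fixed $N$, the last term exceeds $2T\sup|H|$ outside a bounded set $\mathcal B$ that is independent of $(x,\xi)$. The functions $G_{x,\xi}$ are bounded and equicontinuous, so finitely many of them form an $\eta T$-net for the sup norm on $\mathcal B$. We obtain a finite set of contours in $\{|y|_\infty\le(1-\theta)R\}$ such that, for each $(x,\xi)$, on one of them,
\be\label{good}
G_{x,\xi}-\Im Q\le\Gamma_N+3\eta T.
\ee

{\it Second step: the symbol over $I_j$.} Let $\delta=\theta R/3$ and $r=R-2\delta$. Take a bounded Lipschitz function $\tilde H$ with $H+\eta\le\tilde H\le H+2\eta$. By \eqref{gelfand}, there is $t_0$ such that $|e^{tM}|\le e^{t\tilde H}$ for $t\ge t_0$. Cut $I_j$ into equal intervals $J_i$ of length $\e t$, with $t_0\le t\le2t_0$, and let $F_i$ be the symbol of the flow of $M+W$ over $J_i$. We may assume $t_0\ge1$. Lemma \ref{lem:flow}(a), with $M_0=M(s_j)$, gives $|F_i|\le e^{\psi_i}$ on $\Omega_{r+\delta}$, where
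$$\psi_i=t\tilde H(s_j,\cdot)+C\Big(\e+\omega(\tau)+\e^{-1}\int_{J_i}\|W\|_R\,ds\Big).$$
Here $\omega$ is the modulus of continuity of $M$ in time. By Lemma \ref{lem:up}, for small $\tau$ and $\e$, the symbol $\sigma_j$ of the flow over $I_j$ satisfies
\be\label{sigmaj}
\e\ln|\sigma_j|\le\tau\big(H(s_j,\cdot)+3\eta\big)+C\int_{I_j}\|W\|_R\,ds\qquad\text{on }\Omega_{(1-\theta)R}.
\ee

{\it Conclusion.} The symbol of $U_\e(M+W)$ is $\sigma=\sigma_N\circ\dots\circ\sigma_1$. We compute $\sigma(x,\xi)$ by formula \eqref{multi}, on a contour that satisfies \eqref{good}. With \eqref{sigmaj}, this gives
$$|\sigma(x,\xi)|\le C_N\e^{-m/2}\exp\Big(\e^{-1}\Big(\Gamma_N+6\eta T+C\int_0^T\|W\|_R\,ds\Big)\Big).$$
The constant $C_N$ is independent of $(x,\xi)$, because $e^{-\Im Q}$ is integrable on each of the finitely many contours. Lemma \ref{lem:flow}(b) concludes the proof.
\end{proof}

\section{The lower bound}\label{sec:low}

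\begin{prop}\label{prop:low}
Let $M\in\X$ and $\eta>0$. There is $\tau_0>0$ such that, if $T/N\le\tau_0$ and $\e$ is small depending on $N$, then some piecewise constant $M':[0,T]\to\A_R$ satisfies
$$\|M'(s)\|_R\le\|M\|_\X+1,\qquad\int_0^T\|M'-M\|_R\,ds\le\eta T,\qquad g_\e(M')\ge\Gamma_N(M)-\eta T.$$
If $M$ is autonomous, $\tau_0$ does not depend on $T$.
\end{prop}

The difficulty is to rule out cancellations in the integral \eqref{multi}. In Section \ref{sec:saddle} we show that this can be done if the integrand touches a smooth majorant at one prescribed point. In Section \ref{sec:peak} we build symbols with this property from the entries of the flow. In Section \ref{sec:words} we realize their product by a perturbation of $M$. Theorem \ref{th:main} is deduced in Section \ref{sec:end}.

\subsection{First step: a saddle-point lemma}\label{sec:saddle}

\begin{lem}\label{lem:saddle}
Let $G$ be smooth on $\D$ and bounded together with its gradient, and let $\mu>0$. There are $Z^*\in\D$ and $\e_0>0$ with the following property. Let $\e<\e_0$, and let $f$ be scalar, bounded and holomorphic in $\D$, with $f(Z^*)\ne0$. Assume that for some $b\in\C^m$ with $|b|_\infty\le\mu$, and all $Z\in\D$,
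\be\label{touch}
\e\ln\Big|\frac{f(Z)}{f(Z^*)}\Big|\le G(Z)-G(Z^*)+\Re\big(b\cdot(Z-Z^*)\big)+\mu|Z-Z^*|^2.
\ee
Then there are complex Gaussians $a_1,\dots,a_m$ of one variable, bounded by $1$ on $\{|\Im\cdot|\le R\}$, such that
$$\e\ln\Big|\int_\cC e^{iQ/\e}f(Z)\prod_ka_k(Z_k)\,dZ\Big|\ge c(G)+\e\ln|f(Z^*)|-G(Z^*)-(12R^2+4)m\mu.$$
\end{lem}

\begin{proof}
The case $m=0$ is trivial.

\smallskip

{\it The point $Z^*$.} We introduce a bounded barrier with infinite slope at the boundary:
$$\phi(Z)=\sum_k\phi_0(y_k),\qquad\phi_0(y)=-12R\mu\sqrt{R^2-y^2}.$$
Let $\cS_0=G+\phi-\Im Q$. For any $a$, the set $\{\cS_0\ge a,\ |\nabla\cS_0|\le1\}$ is compact in $\D$. Indeed, on this set $Az=\nabla_y\phi+O(1)$, so that $\cS_0=-\sum_ky_k\phi_0'(y_k)+O(1)$. Since $y\phi_0'(y)$ is nonnegative and blows up at $\pm R$, the variable $y$ stays away from the boundary, and then $z$ is bounded.

We may thus choose $\chi\in C_c^\infty(\D)$ such that $\cS=\cS_0+\chi$ has only finitely many critical points above the level $c(G)-(12R^2m+2)\mu$, all non-degenerate and with distinct values. We may also ask that $\chi$, its gradient and its Hessian have norms at most $\mu$. The function $\cS$ satisfies the Palais--Smale condition. Its descending gradient flow exists for all positive times, since $\dot z$ is bounded and $\dot y_k=(Az)_k-\phi_0'(y_k)+O(1)$. Hence Morse theory applies to $\cS$ (see \cite[Chapter I]{Cha}). Let
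$$c_*=c(G+\phi+\chi)\ge c(G)-(12R^2m+1)\mu.$$
For $\kappa>0$, the class of $\cC_\rho$ is zero relative to $\{\cS<c_*+\kappa\}$, and nonzero relative to $\{\cS<c_*-\kappa\}$. It therefore comes from a nonzero element of ${\rm H}_m(\{\cS<c_*+\kappa\},\{\cS<c_*-\kappa\})$. Taking $\kappa$ small, we see that $c_*=\cS(Z^*)$ for a critical point $Z^*$ of index $m$. The group is then generated by a small disc $\Delta\subset Z^*+E$ centered at $Z^*$, where $E$ is the negative space of the Hessian. This provides a contour
\be\label{thimble}
\cC=\nu\Delta+\cC',\qquad\nu\ne0,\qquad\cS\le c_*\text{ on }\Delta,\qquad\cS<c_*-\kappa\text{ on }\cC'.
\ee

{\it The Gaussians.} Write $w=Z-Z^*$ and $y^*=\Im Z^*$, and let $b'\in\C^m$ be such that $d\chi(Z^*)w=\Re(b'\cdot w)$. Define
$$q_k(w_k)=\phi_0(y_k^*)-i\phi_0'(y_k^*)w_k-3\mu w_k^2+(b_k'-b_k)w_k.$$
Since $\phi_0''\ge12\mu$,
\be\label{qk}
\Re q_k\le\phi_0(y_k)-3\mu|w_k|^2+\Re\big((b_k'-b_k)w_k\big).
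\ee
Let $\mathcal J=f\exp\big((iQ+\sum_kq_k)/\e\big)$. By \eqref{touch}, \eqref{qk} and Taylor's formula for $\chi$,
\be\label{J}
\e\ln|\mathcal J(Z)/\mathcal J(Z^*)|\le\cS(Z)-c_*-\mu|w|^2\qquad\text{on }\D.
\ee

{\it Absence of cancellation.} Suppose that the conclusion fails for a sequence $\e\to0$ and corresponding $f$ and $b$. Since $Z^*$ is critical, \eqref{J} shows that the functions
$$\mathcal I_\e(v)=\mathcal J(Z^*+\e^{1/2}v)/\mathcal J(Z^*)$$
are locally bounded in $\C^m$. A subsequence converges to an entire function $\mathcal I$, with $\mathcal I(0)=1$ and $|\mathcal I(v)|\le e^{-\mu|v|^2}$ on $E$. By Liouville's theorem, $E$ contains no complex line. As $\dim_\R E=m$, this means that $\C^m=E\oplus iE$. Thus $dv_1\wedge\dots\wedge dv_m$ is nonzero on $E$, and every real-linear map $E\to\C$ has the form $v\mapsto\zeta\cdot v$. By injectivity of the Fourier transform, there is $\zeta\in\C^m$ such that $\int_Ee^{\zeta\cdot v}\mathcal I(v)\,dv\ne0$. Set
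$$a_k=\exp\big((q_k(w_k)-\mu)/\e+\zeta_kw_k/\e^{1/2}\big).$$
For small $\e$, \eqref{qk} gives $\e\ln|a_k|\le\mu(-1+3|w_k|-3|w_k|^2)\le0$ on the strip. We integrate over the contour \eqref{thimble}. By \eqref{J}, dominated convergence applies on $\Delta$, and the relative contribution of $\cC'$ is exponentially small. Hence
$$\int_\cC e^{iQ/\e}f\prod_ka_k\,dZ=e^{-m\mu/\e}\,\mathcal J(Z^*)\,\e^{m/2}\Big(\nu\int_Ee^{\zeta\cdot v}\mathcal I(v)\,dv+o(1)\Big).$$
Since $\e\ln|\mathcal J(Z^*)|=\e\ln|f(Z^*)|-G(Z^*)+c_*-\chi(Z^*)$, the conclusion holds along the subsequence. This is a contradiction.
\end{proof}

\subsection{Second step: symbols that peak at a prescribed point}\label{sec:peak}

We begin the proof of Proposition \ref{prop:low}; again, fixed multiples of $\eta$ are harmless. Convolution with a narrow Gaussian in the real directions does not increase $\|M\|_\X$. It changes $M$, and hence $\Gamma_N/T$, by an arbitrarily small amount. We may therefore assume that $M\in C^0([0,T],\A_r)$ for every $r$.

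Given $t_0\ge1$, set
$$S_j=e^{t_0M(s_j)},\qquad\psi_j=\ln|S_j|_{\rm HS},\qquad\Phi_j=\frac{\tau\psi_j}{t_0+1},\qquad\ell=\Big\lfloor\frac{\tau/\e-2}{t_0+1}\Big\rfloor.$$
By \eqref{gelfand}, we can fix $t_0$ so large that
\be\label{t0}
|\Phi_j-\tau H(s_j,\cdot)|\le\eta\tau\ \text{ on }\Omega_R,\qquad 2\|M\|_\X+1+\ln n\le\eta t_0.
\ee
Unlike $H$, the functions $\psi_j$ are smooth, with bounded derivatives on every strip. From now on, constants may depend on $t_0$, but not on $j$, $\tau$ or $\e$. Let $\Sigma_j$ be the exact symbol of $\exp(t_0\op(M(s_j)))$, and let $\Sigma_j^{pq}$ be its entries. By Lemma \ref{lem:flow}(a), $\Sigma_j=S_j+O(\e)$ on every strip.

\begin{lem}\label{lem:peak}
There is $C_1>0$ such that the following holds with $\mu=C_1\tau^{7/6}$, for small $\tau$ and for $\e$ small depending on $\tau$. Given $j$ and $X_*\in\Omega_R$, there are a scalar symbol $F_j=\sum c_{pq}\Sigma_j^{pq}$, with $\sum|c_{pq}|\le n$, and a vector $Y_j\in\C^{2d}$, with $|Y_j|\le C_1\tau^{1/6}$, such that $f_j=F_j(\cdot+Y_j)^{\circ\ell}$ satisfies
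\be\label{peak}
\e\ln|f_j(X)|\le\Phi_j(X)+\alpha_j+\Re\big(b_j\cdot(X-X_*)\big)+\mu|X-X_*|^2\qquad\text{on }\Omega_R,
\ee
with equality at $X=X_*$, for some $\alpha_j\in\R$ and $b_j\in\C^{2d}$ of norm at most $\mu$.
\end{lem}

\begin{proof}
Let $F_j=\operatorname{tr}\big(S_j(X_*)^*\Sigma_j\big)/|S_j(X_*)|_{\rm HS}$. By the Cauchy--Schwarz inequality, $\sum|c_{pq}|\le n$ and $\ln|F_j|\le\psi_j+C\e$ on $\Omega_{4R}$. Besides, $\ln|F_j(X_*)|\ge\psi_j(X_*)-C\e$. Consider
$$v=\e\ln|F_j^{\circ\ell}|-\Phi_j.$$
We have $\e\ell\psi_j=\Phi_j+O(\e)$, and the derivatives of $\Phi_j$ are $O(\tau)$. By Lemma \ref{lem:up}, $v\le C\tau^2$ on $\Omega_{2R}$. By Lemma \ref{lem:low}, $v(X')\ge-C\tau^{3/2}$ at a point $X'\in\Omega_R$ such that $|X'-X_*|\le C\tau^{1/2}$.

It follows that the upper semicontinuous function $v-\tau^{7/6}|\cdot-X_*|^2$ has a maximum $v_*=O(\tau^{3/2})$ on $\Omega_{2R}$. Let $X_*+Y_j$ be a point where this maximum is reached. Then $\tau^{7/6}|Y_j|^2\le C\tau^{3/2}$, that is, $|Y_j|\le C\tau^{1/6}$. Translation by $Y_j$ moves the contact point to $X_*$. Indeed, for $X\in\Omega_R$,
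$$\e\ln|f_j(X)|-\Phi_j(X)\le v_*+\Phi_j(X+Y_j)-\Phi_j(X)+\tau^{7/6}|X-X_*+Y_j|^2,$$
with equality at $X=X_*$. The value and the gradient of the right-hand side at $X_*$ are $O(\tau^{7/6})$, and so is its Hessian on $\Omega_R$. Taylor's formula gives \eqref{peak}.
\end{proof}

Let $G(Z)=\sum_j\Phi_j(X_j)$. By \eqref{t0}, we can choose the real point $(x,\xi)$ so that $c(G)\ge\Gamma_N-2\eta T$. Lemma \ref{lem:saddle}, with $\mu=C_1\tau^{7/6}$, provides a chain $Z^*=(X_j^*)$. We apply Lemma \ref{lem:peak} at the points $X_j^*$. The product $f(Z)=\prod_jf_j(X_j)$ satisfies \eqref{touch}, and $\e\ln|f(Z^*)|\ge G(Z^*)-N\mu$.

We group the Gaussians given by Lemma \ref{lem:saddle} as $\prod_ja_j'(x_j)a_j''(\xi_j)$, with $\|a_j'\|_R\le1$, $\|a_j''\|_R\le1$ and $a_N'=a_1''=1$. The function $a_j'f_ja_j''$ is exactly the symbol of
$$V_j=\op(a_j')\ \op\big(F_j(\cdot+Y_j)\big)^\ell\ \op(a_j'').$$
Now $m\le2dN$ and $N\mu=C_1T\tau^{1/6}$. Hence, by \eqref{multi}, for small $\tau$ and $\e$ the symbol $\sigma_V$ of $V=V_N\cdots V_1$ satisfies
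\be\label{V}
\e\ln|\sigma_V(x,\xi)|\ge\Gamma_N-3\eta T.
\ee

\subsection{Third step: from products to flows}\label{sec:words}

\begin{lem}\label{lem:insert}
Let $\tilde M$ be piecewise continuous, and assume that it vanishes on non-overlapping intervals $J_1,\dots,J_p$ of length $\e$, which we call pauses. Let $h_1,\dots,h_p\in\A_R$. Let $\tilde V$ be the solution operator for $\tilde M$, with the factor $\op(h_i)$ inserted at the pause $J_i$. Then $\tilde V$ is the mean value, over $|\lambda_1|=\dots=|\lambda_p|=1$, of
$$\bar\lambda_1\cdots\bar\lambda_p\ U_\e\Big(\tilde M+\sum_i\lambda_ih_i{\bf 1}_{J_i}\Big).$$
\end{lem}

\begin{proof}
The solution operator over $J_i$ is $\exp(\lambda_i\op(h_i))$, and the mean value of $\bar\lambda_i\exp(\lambda_i\op(h_i))$ is $\op(h_i)$.
\end{proof}

We expand each of the $N\ell$ factors $F_j$ in $V$ as a combination of entries of $\Sigma_j(\cdot+Y_j)$. The sum of the moduli of the resulting coefficients is at most $n^{N\ell}\le e^{\eta T/\e}$, by \eqref{t0}. Therefore one of the resulting products satisfies \eqref{V}, with $4\eta$ in place of $3\eta$.

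For matrices of operators, $B^{pq}B'^{\,p'q'}=(BE_{qp'}B')^{pq'}$, where $E_{qp'}$ is a matrix unit. Our product is thus an entry of a product of the operators $\exp(t_0\op(M(s_j,\cdot+Y_j)))$, separated by matrix units and by the scalar operators $\op(a_j')$ and $\op(a_j'')$. Such a product is an operator $\tilde V$ as in Lemma \ref{lem:insert}, with $\|h_i\|_R\le1$. To see this, divide $I_j$ as follows:
\begin{itemize}
\item one pause, which carries $a_j''$;
\item then, $\ell$ times, an interval of length $\e t_0$ on which $\tilde M=M(s_j,\cdot+Y_j)$, followed by a pause which carries a matrix unit (or $\Id$, the very last time);
\item one pause, which carries $a_j'$, and a remainder of length $O(\e)$ on which $\tilde M=0$.
\end{itemize}
The identity in Lemma \ref{lem:insert} also holds for the symbols. So for some choice of the $\lambda_i$, the flow of $M'=\tilde M+\sum\lambda_ih_i{\bf 1}_{J_i}$ has a symbol of norm at least $e^{(\Gamma_N-4\eta T)/\e}$ at $(x,\xi)$. For small $\tau$, we have $\|M'(s)\|_R\le\|M\|_\X+1$. Lemma \ref{lem:flow}(b) then gives $g_\e(M')\ge\Gamma_N-5\eta T$ for small $\e$. Finally, the pauses and remainders have total length at most $T/t_0+O(N\e)$, so that by \eqref{t0},
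$$\int_0^T\|M'-M\|_R\,ds\le T\big(\eta+\omega(\tau)+C\tau^{1/6}\big)+O(N\e).$$
This proves Proposition \ref{prop:low}.

\subsection{Fourth step: proof of Theorem \ref{th:main}}\label{sec:end}

Given $\eta>0$, let $C$ be the constant of Proposition \ref{prop:up} for $K=2\|M\|_\X+1$. Apply Proposition \ref{prop:low} with $\eta/(1+C)$ in place of $\eta$, and bound $g_\e(M')$ from above by Proposition \ref{prop:up}, with $N'$ steps. We find $\tau_0>0$ such that
\be\label{cauchy}
\Gamma_N(M)\le\Gamma_{N'}(M)+3\eta T\qquad\text{whenever }T/N\le\tau_0\text{ and }T/N'\le\tau_0.
\ee
So $(\Gamma_N)$ is a Cauchy sequence. Its limit is continuous in $M$, since $c$ is $1$-Lipschitz and the spectral abscissa is uniformly continuous on bounded sets of matrices. Statement (i) follows from Proposition \ref{prop:up}.

By Proposition \ref{prop:low} and a diagonal argument, there is a family $W_\e$ as in (i) such that $g_\e(M+W_\e)\to\Gamma(M)$. For fixed $\e$, the function $g_\e$ is continuous for the norm of $L^1([0,T],\A_R)$, so we may take $W_\e\in\X$. It remains to make $W_\e$ uniformly small. The map $\lambda\mapsto U_\e(M+\lambda W_\e)$ is entire. By the three circles theorem, the function $P_\e(\rho)=\max_{|\lambda|=\rho}g_\e(M+\lambda W_\e)$ satisfies
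\be\label{circles}
P_\e(\rho)\ge2P_\e(1)-P_\e(1/\rho),\qquad0<\rho<1.
\ee
By (i), $\limsup P_\e(1/\rho)\le\Gamma(M)$. Hence $\liminf P_\e(\rho)\ge\Gamma(M)$ for every $\rho\in(0,1)$. A second diagonal argument gives (ii).

For (iii), consider the sets
$$\mathcal O_k=\{M\in\X:\ g_\e(M)>\Gamma(M)-1/k\ \text{ for some }\e<1/k\}.$$
They are open, and they are dense by (ii) and the continuity of $\Gamma$. By (i), the equality in (iii) holds on their intersection. \qed

\section{Application: a stability criterion}\label{sec:app}

Let $M\in\A_R$ be autonomous, and write $\Gamma(T)$ for its exponent over $[0,T]$. By Theorem \ref{th:main}(i) and (ii), $\Gamma$ is subadditive in $T$. Also $|\Gamma(T)|\le T\sup|H|$, so that the limit
$$\bar\gamma=\lim_{T\to\infty}\frac{\Gamma(T)}T=\inf_{T>0}\frac{\Gamma(T)}T$$
exists. In the other direction, $\Gamma_1=\gamma T$, where $\gamma=\sup_{\R^{2d}}H$. Since $\tau_0$ in \eqref{cauchy} does not depend on $T$, we get $\Gamma(T)/T\to\gamma$ as $T\to0$. The rate found in \cite{T} is thus the initial slope of $\Gamma$.

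To measure the large-time growth under perturbations of size $\delta$, set
$$\gamma_\e(\delta)=\lim_{T\to\infty}\frac1T\ \sup_Wg_\e(M+W).$$
The supremum is over piecewise continuous $W:[0,T]\to\A_R$ with $\|W(s)\|_R\le\delta$. It is subadditive in $T$, so the limit exists and is an infimum. Here $T\to\infty$ for fixed $\e$.

\begin{theo}\label{th:stab}
For every $M\in\A_R$,
$$\limsup_{\e\to0}\ \sup\Re\operatorname{sp}\op(M)\ \le\ \lim_{\delta\to0}\ \limsup_{\e\to0}\gamma_\e(\delta)\ \le\ \bar\gamma.$$
If $M$ is periodic with respect to a lattice of $\R^{2d}$, then also
$$\liminf_{\e\to0}\gamma_\e(\delta)\ge\bar\gamma\qquad\text{for every }\delta>0.$$
\end{theo}

Thus if $\bar\gamma<0$, all sufficiently small perturbations of the flow are exponentially stable for small $\e$, even when $\gamma>0$. If $M$ is periodic and $\bar\gamma>0$, arbitrarily small perturbations produce exponential growth over arbitrarily long times.

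\begin{proof}
The real part of the spectrum is at most $\gamma_\e(0)\le\gamma_\e(\delta)$. For each $T$, we have $\gamma_\e(\delta)\le T^{-1}\sup_Wg_\e(M+W)$. Proposition \ref{prop:up} then gives the first statement.

Assume now that $M$ is periodic. We concatenate copies of an extremal flow, at a cost per junction that does not depend on its length. Fix $T$, take $W_\e$ from Theorem \ref{th:main}(ii), and let $U=U_\e(M+W_\e)$. By Lemma \ref{lem:flow}(b), there are real points $X,X'$ and unit vectors $e,e'\in\C^n$, depending on $\e$, such that
$$\e\ln|(U\varphi_Xe,\varphi_{X'}e')|\to\Gamma(T).$$
Choose a lattice vector $\Lambda$ with $|X+\Lambda-X'|\le C$, and consider the operator
$$\Pi u=(u,\varphi_{X'}e')\,\varphi_{X+\Lambda}e.$$
Write $X+\Lambda-X'=(\alpha,\beta)$. In coordinates centered at $X'$, the symbol of $\Pi$ is a constant matrix of norm $2^{d/2}$ times
$$\exp\big(\e^{-1}\big(-(x-\alpha)^2/2+i\beta\cdot x-\xi^2/2-ix\cdot\xi\big)\big).$$
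Its norm in $\A_R$ is at most $e^{C_2/\e}$, where $C_2$ depends only on $d$, $R$ and the lattice.

Juxtapose $p$ blocks, each made of an interval of length $T$ and a pause. In the block of index $i=0,\dots,p-1$, use the symbol $M+W_\e(\cdot,\cdot-i\Lambda)$, and insert at the pause the translate of $e^{-C_2/\e}\Pi$ by $i\Lambda$. By periodicity, this block maps $\varphi_{X+i\Lambda}e$ to a multiple of $\varphi_{X+(i+1)\Lambda}e$. For small $\e$, the multiple has modulus at least $e^{(\Gamma(T)-C_2-1)/\e}$. Lemma \ref{lem:insert} now gives a perturbation $W'$ on $[0,p(T+\e)]$, bounded by $K=\|M\|_R+1$, such that
$$g_\e(M+W')\ge p\,(\Gamma(T)-C_2-1).$$
We may assume $\delta<K$. For $|\lambda|=K/\delta$, Theorem \ref{th:main}(i), applied to each block, gives $g_\e(M+\lambda W')\le p\,(\Gamma(T)+1)$, for $\e$ small independently of $p$. By \eqref{circles}, for some $\lambda$ of modulus $\delta/K$,
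$$g_\e(M+\lambda W')\ge p\,(\Gamma(T)-2C_2-3).$$
Letting $p\to\infty$, we find $\gamma_\e(\delta)\ge(\Gamma(T)-2C_2-3)/(T+\e)$. We let $\e\to0$, and then $T\to\infty$.
\end{proof}

\subsection{Comparison with the symbolic rate and with escape functions}

The method of escape functions \cite{DSZ,GZ} replaces $\gamma$ by the supremum of $H$ on a graph $\{X+iy(X):X\in\R^{2d}\}$, where $y$ is a real Hamiltonian vector field. The following example has $\bar\gamma\le-1$, although $\sup H>1$ on every continuous graph. In particular, $\gamma>1$.

Let $d=1$ and $n=8$. For $L$ large, set
$$M_0=L\operatorname{diag}(\pm i\cos x,\pm i\sin x,\pm i\cos\xi,\pm i\sin\xi)-\Id.$$
Let $\kappa_1(x,\xi)=(x,\xi+i\cos x)$ and $\kappa_2(x,\xi)=(x+2i\cos\xi,\xi)$. We define an entire, periodic symbol $M$ by $M(\kappa_2(\kappa_1(X)))=M_0(X)$.

In the kernel of $e^{\sin x/\e}\op(a)e^{-\sin x/\e}$, shift $\xi$ by $i(\sin x-\sin x')/(x-x')$. If $R$ is large compared with $r$, this shows that the operator has symbol $a(\kappa_1(\cdot))+O(\e\|a\|_R)$ in $\A_r$. Conjugation by $e^{-2\sin(\e D)/\e}$ acts in the same way, with $\kappa_2$. So for large $R$, the operator $\op(M+W)$ is conjugate to $\op(M_0)+O(\e+\|W\|_R)$, by an operator with condition number at most $e^{6/\e}$. As $\op(M_0)+\Id$ is skew-adjoint, Theorem \ref{th:main}(ii) gives $\Gamma(T)\le6-T$.

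On the other hand, the set $\{H\le1\}$ lies in $\kappa_2(\kappa_1(\Omega_{3/L}))$. For real $(x,\xi)$,
$$\Re\kappa_2(\kappa_1(x,\xi))=\big(x+2\sin\xi\,\sinh(\cos x),\ \xi\big).$$
If $\{H\le1\}$ contained a continuous graph, its restriction to $\xi=\pi/2$ would give a continuous function $x'(x)$ on $\R$ such that $x'+2\sinh(\cos x')=x+O(1/L)$. This is impossible for large $L$, since the left-hand side is not a monotone function of $x'$.

\subsection{Remarks and extensions}\label{sec:rem}

Summation by parts gives
$$\Im Q=\sum_{j\ge2}\Im\xi_j\cdot\Re(x_j-x_{j-1})-\sum_{j<N}\Im x_j\cdot\Re(\xi_{j+1}-\xi_j).$$
Hence, by \eqref{c:bounds}, for any $M\in\X$ and any real piecewise constant path $X(s)$,
\be\label{paths}
\Gamma(M)\ge\int_0^T\min_{|y|_\infty\le R}H(s,X(s)+iy)\,ds-R\operatorname{Var}(X),
\ee
where $\operatorname{Var}$ is the total variation for the $\ell^1$ norm. In this bound, the width $R$ is the price per unit length of a jump in phase space.

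Inequality \eqref{paths} shows that the equality in Theorem \ref{th:main}(iii) cannot hold for all symbols. Take $d=n=1$ and $M=\theta(s)\cos x$, where $\theta\ge0$ on $[0,T/2]$ and $\theta(T-s)=-\theta(s)$. Then $U_\e(M)=\Id$. But the path that jumps from $x=0$ to $x=\pi$ at time $T/2$ gives $\Gamma(M)\ge\int_0^T|\theta|\,ds-\pi R$, which may be positive.

Without analyticity, jumps cost nothing, and the exponent simplifies. Let $C_b^\infty$ be the Fr\'echet space of matrix-valued symbols on $\R^{2d}$ that are bounded with all their derivatives.

\begin{cor}\label{cor:smooth}
For all $M$ in a dense $G_\delta$ subset of $C^0([0,T],C_b^\infty)$,
$$\limsup_{\e\to0}\ \e\ln\|U_\e(M)\|=\int_0^T\sup_{\R^{2d}}H(s,\cdot)\,ds.$$
\end{cor}

\begin{proof}
For fixed $t$, the flow over $[s,s+\e t]$ is $\op(e^{tM(s)})+o(1)$, uniformly in $s$. Its norm is at most $C_d\sup|e^{tM(s)}|+o(1)$. Multiplying these bounds, using \eqref{gelfand}, and letting $t\to\infty$, we obtain the upper bound for every $M$. The symbols that belong to $C^0([0,T],\A_R)$ for all $R$ are dense, by Gaussian convolution. For such a symbol, \eqref{c:bounds} and \eqref{paths} show that $\Gamma(M)$ tends to the right-hand side as $R\to0$. Since $\A_R$ embeds continuously in $C_b^\infty$, Theorem \ref{th:main}(ii) and the Baire argument of Section \ref{sec:end} conclude the proof.
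\end{proof}

\section{Appendix: symbols and operators}

The estimates \eqref{cv}--\eqref{coh} below are classical; see \cite{Be} and \cite[Chapters 4, 8 and 13]{Z}. The constants are independent of $\e\in(0,1]$, the norms $C^k$ are taken on $\R^{2d}$, and $k$ is a large enough integer.

The Calder\'on--Vaillancourt theorem and the symbolic calculus give
\be\label{cv}
\|\op(a)\|\le C\|a\|_{C^0}+C\e^{1/2}\|a\|_{C^k},\qquad\|[\op(a)^*,\op(a)]\|\le C\e\|a\|_{C^k}^2,
\ee
the second bound being for scalar $a$.

Let $\mathcal T_Y$ be the unitary Weyl translation by $Y\in\R^{2d}$, so that $\mathcal T_Y^{-1}\op(a)\mathcal T_Y=\op(a(\cdot+Y))$. Beals's theorem states that if $B$ is bounded and $B^Y=\mathcal T_Y^{-1}B\mathcal T_Y$ is smooth in $Y$ for the operator norm, then $B=\op(a)$ with $a\in C_b^\infty$, and
\be\label{beals}
\|a\|_{C^p}\le C_p\max_{|\alpha|\le p+k}\big\|\partial_Y^\alpha B^Y|_{Y=0}\big\|.
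\ee

The coherent states are $\varphi_X=\mathcal T_X\varphi_0$, where $\varphi_0=(\pi\e)^{-d/4}e^{-|x|^2/2\e}$. They satisfy $u=(2\pi\e)^{-d}\int(u,\varphi_X)\varphi_X\,dX$ for $u\in L^2$, and, with $k$ depending on $p$,
\be\label{coh}
\begin{aligned}
\|(\op(a)-a(X))\varphi_X\|&\le C\e^{1/2}\|a\|_{C^k},\\
|(\op(a)\varphi_X,\varphi_{X'})|&\le C_p\|a\|_{C^k}\langle X-X'\rangle^{-p}.
\end{aligned}
\ee
For matrix-valued $a$, the scalar product in \eqref{coh} is an $n\times n$ matrix.

Finally, let $\sigma_1,\dots,\sigma_N\in\A_r$, with $r\le R$. With the notation of Section \ref{sec:main}, for real $(x,\xi)$ and any contour $\cC$ of the strip $\{|y|_\infty<r\}$,
\be\label{multi}
(\sigma_N\circ\dots\circ\sigma_1)(x,\xi)=(2\pi\e)^{-m/2}\int_\cC e^{iQ(Z)/\e}\,\sigma_N(X_N)\cdots\sigma_1(X_1)\,dZ.
\ee
For symbols with Gaussian decay, the formula with $\R^m$ in place of $\cC$ is obtained by applying the product of the operators to $e^{ix\cdot\xi/\e}$. Stokes's theorem then deforms $\R^m$ into $\cC$. In general, we multiply the symbols by $e^{-\theta X\cdot X}$ and let $\theta\to0$. The right-hand side converges by dominated convergence, and so does the left-hand side, by the formula in the proof of Lemma \ref{lem:one}.

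\end{document}
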